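# Recovering Invariant Latent Factors Across Heterogeneous Environments under Unknown Nonlinear Distortions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a nonparametric multi-environment factor model. Each feature depends on $p\ge2$ invariant factors through an unknown nonlinear loading shared by all environments. Each environment distorts the feature by its own unknown function, which may depend in any smooth way on heterogeneous latent factors, and then mixes the features by its own invertible network.

We prove that, for almost every loading and simultaneously for all distortions, the invariant factors are identified up to one diffeomorphism common to all environments. The only exception is a competing model that moves all of them into the heterogeneous block. This cannot happen when the invariant factors outnumber the heterogeneous ones, and two generically different environments exclude it whatever the latent dimensions. We use no independence, distribution matching, anchor features or labels.

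For the model without the final network, least squares recovers and aligns the invariant factors from $n$ noisy observations of $d$ features per environment. Its error is $(n\wedge d)^{-1/2+\eta}$, where $\eta\to0$ as the smoothness grows. Up to $\eta$, this is the rate of the linear theory.

## 1 Introduction

Hospitals, laboratories and calendar periods record the same underlying state in different ways. A prediction rule can be moved between them only if that state can be extracted in a common coordinate system, preferably from unlabeled data.

Gu, Liao and Cai (2026) solve this problem for the linear model $X^{(e)}=BF_I^{(e)}+A^{(e)}F_H^{(e)}+U^{(e)}$. They assume that the loading spaces intersect exactly in $\operatorname{col}(B)$ and that the two blocks of factors are uncorrelated. Two environments then identify $F_I$. With pervasive loadings and fixed ranks, their estimation error is $d^{-1/2}+n^{-1/2}$ up to logarithms. They offer this theory as a benchmark for nonlinear models, which they leave open.

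The nonlinear problem is of a different kind. There is no loading space to intersect, and even independent factors are not identifiable under an unrestricted nonlinear map (Hyvärinen and Pajunen, 1999). Moreover, the map here changes with the environment. We therefore ask:

> *Can a fixed number of environments identify and align the invariant factors when each environment records them through its own unknown nonlinear map, and at what statistical cost?*

### 1.1 The problem under study

**Multi-environment nonlinear factor model.** Let $\mathcal E$ be a finite set of environments. The covariate $X^{(e)}\in\mathbb R^{kd}$ consists of $d$ groups of $k$ features; the main case is $k=1$. The factors are $F^{(e)}=(F_I^{(e)},F_H^{(e)})\in\mathbb R^p\times\mathbb R^{q_e}$. Throughout, $1\le k<p$, $r_e=p+q_e$ and $r=\max_e r_e$. The model is
$$
X^{(e)}=\Lambda^{(e)}\big(m^{(e)}(F_I^{(e)},F_H^{(e)})\big)+U^{(e)},\qquad m_j^{(e)}(s,h)=g_j^{(e)}\big(b_j(s),h\big),\quad j\in[d]. \tag{1}
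$$
It has three unknown components.

- The *invariant loading* $b=(b_1,\dots,b_d)$, with $b_j(s)\in\mathbb R^k$, is the only component shared across environments.
- The *distortions* $g_j^{(e)}(u,h)\in\mathbb R^k$ are smooth and locally invertible in $u$. Their dependence on $h$ is unrestricted.
- The *re-encoding* $\Lambda^{(e)}$ is a diffeomorphism of $\mathbb R^{kd}$ computed by a finite acyclic network of any size. Each node is either a linear combination of earlier nodes or a smooth function of at most $p-1$ of them.

Special cases include the additive model $b(s)+a^{(e)}(h)$ and latent location and scale effects passed through unknown links. The re-encoding may be any invertible matrix, or any smoothly invertible neural network with smooth activations. In particular, the observed features need not correspond across environments.

**Estimation goal.** We want to recover $\psi(F_I^{(e)})$ from $X^{(e)}$, for an invertible map $\psi$ that does not depend on $e$. Nothing more is possible, since $\psi$ can be absorbed into $b$. The dimensions are taken as known.

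### 1.2 New contributions

- **A single possible ambiguity.** For almost every $b$, an observationally equivalent model either recovers the invariant factors in common coordinates or moves all of them into the heterogeneous block in some environment (Theorem 1). The distortions, re-encodings and factor laws may be chosen after seeing $b$.
- **Identification from two environments.** Each of three conditions excludes the second alternative (Theorem 2). The factors may be arbitrarily dependent, so the need for block uncorrelatedness disappears for generic nonlinear loadings.
- **Nearly the linear rate.** Without re-encodings, least squares has error $(n\wedge d)^{-1/2+\eta}$, uniformly over sufficiently smooth distortions (Theorem 3). Even an oracle that knows the model has error of order at least $d^{-1/2}$ (Proposition 1).

### 1.3 Related work and comparisons

For linear models, shared structure is the subject of multi-study factor analysis (De Vito et al., 2019) and JIVE (Lock et al., 2013). Minimax results for the shared subspace are due to Yang and Ma (2025) and Song, Yang and Ma (2026).

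Nonlinear multi-environment results typically use one mixing map for all environments. Khemakhem et al. (2020) and Kong et al. (2022) need conditionally independent factors and a number of environments that grows with the number of changing factors. Shrestha and Fu (2025) match latent distributions across domains. Timilsina et al. (2026) replace independence by orthogonality of the Jacobian blocks. Moran and Krishnan (2026) require two anchor features for each factor.

The closest proofs use the structure of the decoder rather than the law of the factors. Lachapelle et al. (2023) treat additive decoders. Brady et al. (2025) and Matthes, Han and Shen (2026) allow decoders whose cross-derivatives of a fixed order vanish, and the latter also treat sparse Jacobians. These results identify all latent blocks within one environment under explicit rank conditions. Ours identifies one block under a genericity condition, but it allows dense interactions of every order, aligns different decoders, and gives a convergence rate. Featurewise unknown nonlinearities go back to the post-nonlinear mixtures of Taleb and Jutten (1999).

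Several ideas are borrowed. The form of $m_j^{(e)}$ is weak separability, whose differential characterization is due to Leontief (1947). That generic families of foliations have local invariants is the starting point of web geometry (Blaschke and Bol, 1938). Counting Taylor coefficients to rule out functions of fewer variables goes back to Hilbert's thirteenth problem (Hilbert, 1902). Our notion of "almost every" follows Hunt, Sauer and Yorke (1992), and its quantitative use resembles Hunt and Kaloshin (1999).

### 1.4 Road map and notation

Section 2 treats identification without noise. Section 3 defines the estimator, Section 4 gives its error, and Section 5 discusses the limits of the results. The appendices contain the proofs.

**Notation.** We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $\|v\|_d=|v|/\sqrt d$. The Jacobian of $f$ is $Df$, and $\partial_vf$ is its derivative along $v$. The jet $\mathsf J^Nf(s)$ is the vector of partial derivatives of orders $0,\dots,N$. For a scalar function of $p$ variables it has $\nu_N=\binom{N+p}{p}$ entries. Subscripts $I$ and $H$ select the first $p$ and the last $q_e$ rows. Block-diagonal matrices have $d$ blocks of size $k\times k$.

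## 2 Identification and transfer learning implications

In this section $U^{(e)}=0$, and smooth means $C^\infty$.

### 2.1 Identifying the invariant factors

**Definition 1.** A random smooth map $f$ on a Euclidean space is *rich* if, for every $N$ and all $s\ne s'$, the vector $(\mathsf J^Nf(s),\mathsf J^Nf(s'))$ has a density, and these densities are uniformly bounded over compact sets of such pairs.

For example, let $Z$ have independent Gaussian process coordinates with covariance $e^{-|s-s'|^2}$. Its spectral density is positive, so its jets at two distinct points have nonsingular covariance. Hence $b^0+tZ$ is rich for every smooth $b^0$ and every $t>0$, however small.

For $\xi\in\mathbb R^p$, let $B_j(s,\xi)$ be the $(k+1)\times p$ matrix obtained by appending the row $\xi^\top$ to $Db_j(s)$.

**Condition 1 (Regularity).**

(a) $F^{(e)}$ takes values in a connected open set $\Omega_e$ and has a positive density there. All the sets $\Omega_e$ have the same projection $\mathcal S\subseteq\mathbb R^p$, and their sections $\{h:(s,h)\in\Omega_e\}$ are connected.

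(b) The maps $b$ and $g_j^{(e)}$ are smooth, and $\Gamma_j^{(e)}=\partial_ug_j^{(e)}(b_j(s),h)$ is invertible on $\Omega_e$. The map $m^{(e)}$ is an embedding of $\Omega_e$. The closure of its range is a topological manifold, possibly with boundary, whose manifold interior is the range.

(c) For every $s\in\mathcal S$ and $\xi\ne0$, more than $5r$ of the matrices $B_j(s,\xi)$ have rank $k+1$.

The last sentence of (b) only ensures that the law of $X^{(e)}$ determines its range. For $k=1$, part (c) says that the gradients $\nabla b_j(s)$ are not nearly all parallel. It holds almost surely for a rich $b$ when $d\ge8r$ (Appendix A.1).

Consider two models that satisfy Condition 1 with the same $(k,d,p)$ and generate the same law of $X^{(e)}$ for every $e$. We call them *equivalent* and mark the second with tildes. The factors of both are functions of $X^{(e)}$, so they can be compared pointwise. We call environment $e$ *swapped* if $F_I^{(e)}$ is locally a function of $\tilde F_H^{(e)}$ alone, everywhere on the range.

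**Theorem 1 (Structure of equivalent models).** *There is a dense $G_\delta$ set $\mathcal B\subset C^\infty(\mathbb R^p,\mathbb R^{kd})$, containing every rich map with probability one, with the following property. If two models are equivalent and $b\in\mathcal B$, then every environment that is not swapped satisfies*
$$
\tilde F_I^{(e)}=\psi\big(F_I^{(e)}\big), \tag{2}
$$
*with the same diffeomorphism $\psi:\mathcal S\to\tilde{\mathcal S}$.*

The set $\mathcal B$ depends only on $(k,d,p)$. No genericity is required of $\tilde b$, or of the distortions and re-encodings of either model.

The idea is easiest to see for $k=1$ without re-encodings. The direction of $\nabla_sm_j^{(e)}$ depends on neither $h$ nor $e$. Writing this fact for the competing model gives one differential equation per feature, in which $\tilde b$ and $\tilde g$ do not appear. We restrict these equations to a single slice $h=h_0$. There the true distortions reduce to finitely many functions of one variable. The unknown change of coordinates contributes at most $5r$ functions of $p$ variables, however large $d$ is. A count of Taylor coefficients then shows that a generic $b$ can satisfy at most $5r$ of the equations nontrivially.

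It remains to exclude swaps, and this is where heterogeneity is used.

**Assumption 1 (Local maximum invariant subspace).** For every $e$, all points $z_{e'}\in\Omega_{e'}$ and all invertible block-diagonal matrices $G_{e'}$,
$$
\dim\Big(\operatorname{col}\partial_hm^{(e)}(z_e)\ \cap\bigcap_{e'\ne e}G_{e'}\operatorname{col}Dm^{(e')}(z_{e'})\Big)<p .
$$

In the linear model with $G_{e'}=I$, the intersection condition of Gu, Liao and Cai says that this dimension is zero.

**Theorem 2 (Identification).** *In Theorem 1, no environment is swapped, so that (2) holds for all $e\in\mathcal E$, in each of the following cases.*

1. *$q_e<p$ for every $e$.*
2. *The re-encodings of both models are identities, and the first model satisfies Assumption 1.*
3. *$|\mathcal E|\ge2$ and $g_j^{(e)}(u,h)=\bar g_j^{(e)}(u,h)+a_j^{(e)}(h)$, where $b$ and $\bar g$ are fixed and the $a^{(e)}$ are independent rich maps. Here the conclusion holds almost surely, simultaneously for all re-encodings, factor laws and equivalent models.*

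**Remark 1 (Two environments suffice for Assumption 1).** Fix another environment $e'$ and add a linear term $Ah$ to $m^{(e)}$. If the assumption fails at $e$, then
$$
AQ=G\,Dm^{(e')}(z')\,\Xi-\partial_hm^{(e)}(z)\,Q
$$
for some $z,z',\Xi$, some block-diagonal $G$, and some $Q\in\mathbb R^{q_e\times p}$ of rank $p$. These are $dkp$ independent linear equations in $A$, with at most $dk^2+2r(p+1)$ parameters. For $d>6r$ there are more equations than parameters, so the failing matrices $A$ form a null set.

**Remark 2 (The restrictions cannot be dropped).**

- *Group size.* Suppose $k=p$ and each $b_j$ is a diffeomorphism onto its image. Take any diffeomorphisms $\psi_e$ of $\mathcal S$. The factors $\psi_e(F_I^{(e)})$ and the distortions $g_j^{(e)}(b_j\circ\psi_e^{-1}\circ b_j^{-1}(u),h)$ generate the same data. For bounded convex $\mathcal S$, alignment therefore fails on an open set of loadings.
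- *Genericity.* If $b$ is linear, $F_I$ can be replaced by $F_I+SF_H$ for any matrix $S$.
- *Swaps.* Let $m^{(1)}=b(s)$ and $m_j^{(2)}=b_j(s)+c_jb_j(h)$ on $\mathcal S\times\mathcal S$, with $c_j\neq0$. Then $s$ and $h$ can be exchanged in environment 2, where $q_2=p$.

### 2.2 Implications for transfer

Suppose $\mathbb E[Y^{(e)}\mid F_I^{(e)}]=f(F_I^{(e)})$ for a common function $f$. Under Theorem 2, the regression of $Y$ on $\tilde F_I$ is $f\circ\psi^{-1}$ in every environment. Labels from one environment therefore determine the invariant predictor in all of them.

This includes $X^{(e)}=L^{(e)}\{b(F_I)+a^{(e)}(F_H)\}$ with unrelated invertible matrices $L^{(e)}$. In the linear theory, factors whose loading matrix changes can be aligned only with auxiliary labels. Here the nonlinearity of $b$ supplies the alignment.

## 3 Method

From now on $\Lambda^{(e)}$ is the identity. We observe $n$ independent copies of $X^{(e)}$ in each environment, independently across environments. Put $\mu=n\wedge d$.

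For an integer $\alpha$ and $M\ge1$, let $\mathcal F(\alpha,M)$ be the class of $C^\alpha$ maps $b_j:[-2,2]^p\to[-1,1]^k$ and $g_j^{(e)}:[-1,1]^k\times[-2,2]^{q_e}\to\mathbb R^k$ with the following properties.

- **(F1) Smoothness.** All partial derivatives of order at most $\alpha$ are bounded by $M$, and the singular values of $\partial_ug_j^{(e)}$ lie in $[1/M,M]$.
- **(F2) Pervasiveness.** On $[-2,2]^{r_e}$, we have $M^{-1}|z-z'|\le\|m^{(e)}(z)-m^{(e)}(z')\|_d\le M|z-z'|$.
- **(F3) Nondegeneracy.** For all $s$ and all unit vectors $\xi$, we have $d^{-1}\sum_j\det\{B_j(s,\xi)B_j(s,\xi)^\top\}\ge1/M$.

**Step 1. Joint least squares.** Minimize
$$
\sum_{e\in\mathcal E}\sum_{i=1}^n\big|X_i^{(e)}-m^{(e)}(z_i^{(e)})\big|^2 \tag{3}
$$
over $(b,g)\in\mathcal F(\alpha,M)$ and $z_i^{(e)}\in[-1,1]^{r_e}$, subject to a coverage constraint. Split $[-1,1]^p$ into $\lceil\log\mu\rceil^p$ equal cubes. For each $e$, every cube must contain at least $n/\sqrt\mu$ of the points $(z_i^{(e)})_I$. This prevents the fit from placing different environments in disjoint latent regions, while leaving their distributions free to differ.

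Let $(\hat b,\hat g,\hat z)$ be any feasible point whose objective is within $1$ of the infimum, and let $\hat m^{(e)}$ be the fitted maps.

**Step 2. Factor extraction.** For a new observation $x$ from environment $e$, set
$$
\hat F_I^{(e)}(x)=\Big(\operatorname*{argmin}_{z\in[-2,2]^{r_e}}|x-\hat m^{(e)}(z)|\Big)_I .
$$

## 4 Theory

### 4.1 Oracle benchmark

**Condition 2 (Sampling).** The true $(b,g)$ lies in $\mathcal F(\alpha,M)$. The factor $F^{(e)}$ takes values in $[-1,1]^{r_e}$ and has a density between $1/M$ and $M$. The noise satisfies $\mathbb E[\exp(v^\top U^{(e)})\mid F^{(e)}]\le\exp(M^2|v|^2/2)$ for all $v$.

This covers weakly dependent errors and conditionally independent binary features.

**Proposition 1 (Oracle lower bound).** *Assume Condition 2 with $U^{(e)}\sim\mathcal N(0,I)$ independent of $F^{(e)}$. If $|\psi(s)-\psi(s')|\ge|s-s'|/C$ for all $s,s'$, then every measurable map $\hat F$ satisfies*
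$$
\mathbb E|\hat F(X^{(e)})-\psi(F_I^{(e)})|^2\ge c/d,
$$
*where $c>0$ depends only on $(C,M)$.*

### 4.2 Estimation error for the invariant factors

The next two conditions are quantitative forms of richness and of Assumption 1.

**Condition 3 (Generic loadings).** The maps $b_1,\dots,b_d$ are independent and satisfy the bounds in (F1). For every $\iota>0$, the vector $(\mathsf J^\alpha b_j(s),\mathsf J^\alpha b_j(s'))$ has a density bounded by a constant $M_\iota$, for all $j$ and all $s,s'\in[-1,1]^p$ with $|s-s'|\ge\iota$.

The density bound holds for any fixed loadings perturbed by polynomials of degree $2\alpha+1$ whose coefficients are independent and uniform on a small fixed interval. Indeed, such polynomials interpolate arbitrary $\alpha$-jets at two points.

**Condition 4 (Separation).** There is $c_A>0$ such that every $e$ with $q_e\ge p$ has a partner $e'\neq e$ satisfying
$$
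\big\|\partial_hm^{(e)}(z)\,Q-G\,Dm^{(e')}(z')\,\Xi\big\|_d\ge c_A .
$$
This is required for all $z\in[-1,1]^{r_e}$ and $z'\in[-1,1]^{r_{e'}}$, all $Q\in\mathbb R^{q_e\times p}$ with orthonormal columns, and all $\Xi$ and block-diagonal $G$ of operator norm at most $6M^4$.

Condition 4 is empty if every $q_e<p$. It also holds with probability $1-Ce^{-cd}$ if $|\mathcal E|\ge2$ and each environment has an added term $A^{(e)}h$ with i.i.d. bounded entries of variance $\sigma^2>0$. To see this, fix $(z,z',Q,\Xi)$ and minimize over $G$. The squared left side is an average of $d$ independent bounded terms. Each has mean at least $\sigma^2$, because $k^2$ free entries cannot cancel $kp$ uncorrelated ones. Hoeffding's inequality and a net of fixed size give $c_A=\sigma/2$.

**Theorem 3 (Estimation and alignment).** *For every $\eta\in(0,1/6]$ there is $\alpha_0\le C_r\eta^{-2}$ such that the following holds for $\alpha\ge\alpha_0$. Assume Condition 3 and $\mu\ge C$. With probability at least $1-Ce^{-d}$, the loading $b$ has the following property.*

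*For every choice of distortions and distributions satisfying Conditions 2 and 4, with probability at least $1-\mu^{-10}$ over the sample, there is a map $\psi$ with*
$$
C^{-1}|s-s'|\le|\psi(s)-\psi(s')|\le C|s-s'|\qquad\text{on }[-1,1]^p
$$
*such that*
$$
\max_{e\in\mathcal E}\Big(\mathbb E\big|\hat F_I^{(e)}(X^{(e)})-\psi(F_I^{(e)})\big|^2\Big)^{1/2}\le C\,(n\wedge d)^{-1/2+\eta}. \tag{4}
$$
*The expectation is over a new observation. The constant $C$ depends only on $\eta,\alpha,M,(M_\iota),c_A,r$ and $|\mathcal E|$.*

By Proposition 1, the exponent is optimal up to $\eta$ whenever $n\gtrsim d$.

**Corollary 1 (Transfer).** *On the event in Theorem 3, let $f$ be square-integrable and let $\hat f$ be any $\ell$-Lipschitz predictor. Put $\mathsf R_e=\|\hat f(\hat F_I^{(e)}(X^{(e)}))-f(F_I^{(e)})\|_{L_2}$. Then, for all $e,e'$,*
$$
\mathsf R_e\le C\,\mathsf R_{e'}+C\ell\,(n\wedge d)^{-1/2+\eta}.
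$$

*Proof.* By (4), $\mathsf R_e$ is within $C\ell\mu^{-1/2+\eta}$ of the $L_2$ norm of $\hat f\circ\psi-f$ under the law of $F_I^{(e)}$. These laws have bounded density ratios. ∎

## 5 Discussion

Invariance of a generic nonlinear loading is enough to separate and align latent factors, and for smooth models it costs almost nothing in the exponent of the rate. The results have the following limits.

**Genericity.** The theorems do not certify a particular loading, and they say nothing about exactly linear or sparse loadings. The heterogeneous factors are treated as a nuisance and are not recovered.

**Re-encodings.** The networks $\Lambda^{(e)}$ are covered by the identification theorems but not by Theorem 3.

**Computation and constants.** Problem (3) is nonconvex, and we give no efficient algorithm. The constants are not optimized. We do not know whether $\eta$ can be removed, or whether the dependence on $n$ is optimal when $n\ll d$.

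## Appendix A. Proofs for Section 2

### A.1 Jets of rich maps

The first lemma is a form of Bulinskaya's (1961) lemma.

**Lemma 1.** *Let $f$ be a rich map on $\mathbb R^a$, and let $\mathbb J$ be the space of its two-point $N$-jets. Let $\Phi(x,\lambda)\in\mathbb R^{n_1}$ be smooth on an open subset of $\mathbb J\times\mathbb R^{n_2}$, with $\partial_x\Phi$ surjective. If $n_1-n_2>2a$, then almost surely there are no $s\ne s'$ and $\lambda$ with*
$$
\Phi\big((\mathsf J^Nf(s),\mathsf J^Nf(s')),\lambda\big)=0.
$$
*The smooth maps for which a solution exists form an $F_\sigma$ set.*

*Proof.* The zero set of $\Phi$ is a manifold of dimension $\dim\mathbb J+n_2-n_1$. Its projection to $\mathbb J$ is therefore a countable union of compact sets $\mathcal Z$ whose $\delta$-neighborhoods have volume $O(\delta^{n_1-n_2})$.

Cover the pairs $s\neq s'$ by countably many closed cubes off the diagonal. Fix a cube, a set $\mathcal Z$, and an integer bound on the Lipschitz constant of the jets on that cube. If the bound holds and the jets meet $\mathcal Z$, then they are within $O(\delta)$ of $\mathcal Z$ at one of $O(\delta^{-2a})$ grid points. This has probability $O(\delta^{n_1-n_2-2a})$, which tends to zero. Finally, for each cube and each $\mathcal Z$, the maps whose jets meet $\mathcal Z$ form a closed set. ∎

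Equations at a single point are covered by ignoring the second point.

As a first application, $B_j(s,\xi)$ is rank-deficient exactly when $u^\top Db_j(s)=t\xi^\top$ for some unit vector $u$ and real $t$. These are $p$ independent equations with $k$ parameters. Failure of Condition 1(c) thus gives $(d-5r)p$ equations with $(d-5r)k+p-1$ parameters. For $d\ge8r$ the difference exceeds $2p$, so Lemma 1 applies.

### A.2 Equations on a slice

For a $k\times(k+1)$ matrix $L$, define its cofactor vector $\chi(L)\in\mathbb R^{k+1}$ by $\zeta^\top\chi(L)=\det\binom{L}{\zeta^\top}$. Then
$$
L\chi(L)=0,\qquad \chi(GL)=\det(G)\,\chi(L)\quad\text{for }G\in\mathbb R^{k\times k}. \tag{5}
$$

A *slice system* for $b$ consists of the following data, all otherwise arbitrary:

- two maps $m,m'$ as in (1), with loading $b$ and latent dimensions at most $r$;
- base points $z_0=(s_0,h_0)$ and $z_0'=(s_0',h_0')$;
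- two maps $K,K'$, each of the form $\tilde\Lambda^{-1}\circ\Lambda$ for re-encodings $\Lambda,\tilde\Lambda$;
- matrix fields $V$ near $z_0$ and $V'$ near $z_0'$, each with $k+1$ columns, and a vector field $W$ near $z_0$;
- a map $\phi$ near $s_0$ with $\phi(s_0)=s_0'$.

Put $L_j=D(K\circ m)_j\,V$ and $L_j'=D(K'\circ m')_j\,V'$, and define
$$
E_j(s)=(L_j+\partial_WL_j)(s,h_0)\ \chi\big(L_j'(\phi(s),h_0')\big)\in\mathbb R^k,\qquad y_j=V_I(z_0)\,\chi\big(L_j'(z_0')\big)\in\mathbb R^p. \tag{6}
$$
We use two types of system, each with a *strength* $\tau_j$.

- **Type I:** $\phi$ is the identity, and $\tau_j=|y_j|\,|W_I(z_0)|$. The system is *diagonal* if the primed and unprimed data coincide.
- **Type II:** $W=0$ and $s_0'\ne s_0$, and $\tau_j=|y_j|$.

Fix $N\ge1$. Let $x$ be $\mathsf J^{N+2}b(s_0)$, together with $\mathsf J^{N+2}b(s_0')$ in type II. Let $x^{[t]}$ be the homogeneous part of degree $t$ of the Taylor polynomial at $s_0$. Let $\omega$ collect the $N$-jets at $s_0$ of
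$$
V(\cdot,h_0),\quad W(\cdot,h_0),\quad \partial_WV(\cdot,h_0),\quad V'(\phi(\cdot),h_0'),\quad\phi. \tag{7}
$$

**Lemma 2.** *Fix the type, the dimensions and the graphs of the networks.*

(a) *$\mathsf J^NE_j(s_0)$ and $y_j$ are fixed smooth functions of $(x,\omega,\theta)$, where $\theta$ has $O(N^{p-1})$ coordinates. If $K$ and $K'$ are identities, they are polynomials in $\omega$ and in the parts $x_j,\theta_j$ belonging to group $j$, and $\theta_j$ has at most $C_rN^{p-1}$ coordinates.*

(b) *There is an invertible matrix $\Pi$, determined by $\theta$, such that for $0\le t\le N$ the homogeneous part of $E_j$ of degree $t$ is*
$$
\partial_{y_j}\partial_{W_I(z_0)}(\Pi x^{[t+2]})_j+\cdots\quad\text{in type I},\qquad \partial_{y_j}(\Pi x^{[t+1]})_j+\cdots\quad\text{in type II}.
$$
*Neither $y_j$ nor the omitted terms involve the displayed part of $x$, or parts of higher degree at $s_0$.*

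*Proof.* Write $\dot v=(Db_i\,v_I,v_H)$. The chain rule gives
$$
Dm_i\,v=Dg_i\,\dot v,\qquad D^2m_i[v,w]=\Gamma_i\,D^2b_i[v_I,w_I]+D^2g_i[\dot v,\dot w],
$$
$$
\partial_WL=DK\,D^2m[W,V]+D^2K[Dm\,W,Dm\,V]+DK\,Dm\,\partial_WV .
$$
So $E_j$ is a polynomial in the functions (7) and in the first two derivatives of $b$, the distortions, $K$ and $K'$. With $\Gamma=\operatorname{diag}(\Gamma_i)$, the second derivative of $b$ enters only through
$$
\big(DK\,\Gamma\,D^2b[W_I,V_I\chi(L_j')]\big)_j .
$$
In type II this term is absent, and $Db(s)$ enters only through $(DK\,\Gamma\,Db\,V_I\chi(L'_j))_j$. Taylor expansion gives (b), with $\Pi=DK\,\Gamma$ at the base point.

The jet of $E_j$ is taken in $s$ only. Hence the derivatives of the distortions that occur have order at most two in $h$ and at most $N+2$ in $u\in\mathbb R^k$. There are at most $C_rN^k$ of them per group.

The $(N+2)$-jet of $\tilde\Lambda^{-1}\circ\Lambda$ is a smooth function of the network weights and the $(N+2)$-jets of the nodes, on the open set where $D\tilde\Lambda$ is invertible. These are $O(N^{p-1})$ further numbers. Let $\theta$ collect both lists. ∎

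For $y\neq0$, the operator $\partial_y$ maps homogeneous polynomials of degree $t+1$ onto those of degree $t$. By compactness of the unit sphere, the least singular value of this surjection is at least $c|y|$, where $c=c(p,t)>0$.

**Lemma 3.** *There is a dense $G_\delta$ set $\mathcal B$, containing every rich map almost surely, with the following property. For $b\in\mathcal B$ and every slice system that is diagonal or of type II, at most $5r$ indices $j$ satisfy both $\tau_j>0$ and $E_j\equiv0$ near $s_0$.*

*Proof.* Fix $r$, the type, the dimensions, the network graphs, and a set $\mathcal I$ of $5r+1$ indices. Consider $\Phi=(\mathsf J^NE_j(s_0))_{j\in\mathcal I}$ on the open set where $\Pi$ is invertible and $\tau_j>0$ for all $j\in\mathcal I$. By Lemma 2(b), its derivative in the displayed parts of $x$ is block triangular with surjective diagonal blocks. So $\partial_x\Phi$ is surjective.

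There are $k(5r+1)\nu_N$ equations. The free functions in (7) are $V,W,\partial_WV$ for a diagonal system, and $V,V',\phi$ in type II. In either case they have at most $(2k+3)r\le5kr$ scalar components. The number of equations therefore exceeds the number of parameters $(\omega,\theta)$ by at least $\nu_N-O(N^{p-1})$. For large $N$ this is more than $2p$, and Lemma 1 applies.

Intersect the resulting sets over the countably many choices made at the start. The intersection is dense, because it contains $b^0+Z/i$ almost surely for each smooth $b^0$ and all $i\ge1$. ∎

### A.3 Proof of Theorem 1

**Step 1. Change of coordinates.** Fix $e$ and suppress it. By Condition 1(a,b), the range of $X$ is the manifold interior of the support of its law. So the two models have the same range, and there is a diffeomorphism $T=(\tilde s,\tilde h):\Omega\to\tilde\Omega$ with
$$
K\circ m=\tilde m\circ T,\qquad K=\tilde\Lambda^{-1}\circ\Lambda .
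$$
Write
$$
(DT)^{-1}=\begin{pmatrix}P&P_\perp\\ Q&Q_\perp\end{pmatrix},\qquad \Xi=\binom PQ, \tag{8}
$$
so that $P=\partial s/\partial\tilde s$ and $P_\perp=\partial s/\partial\tilde h$. The environment is swapped exactly when $P\equiv0$.

For a constant matrix $R\in\mathbb R^{p\times(k+1)}$, take $V=\Xi R$. The chain rule gives
$$
L_j=\tilde\Gamma_j\,D\tilde b_j(\tilde s)\,R . \tag{9}
$$
Define $V'$ in a second environment in the same way, with the same $R$.

Suppose $P(z_0)$ has a nonzero row $\xi^\top$. By (5) and (9), the corresponding entry of $y_j$ is
$$
\det\tilde\Gamma_j'(z_0')\cdot\det\big\{\tilde B_j(\tilde s'(z_0'),\xi)\,R\big\}. \tag{10}
$$
By Condition 1(c), this is a nonzero polynomial in $R$ for more than $5r$ indices $j$. So whenever $P(z_0)\ne0$, we can choose $R$ such that more than $5r$ of the $y_j$ are nonzero.

**Step 2. Separation within one environment.** Suppose both $P$ and $P_\perp$ are nonzero at $z_0$. Let $W$ be one of the last $q_e$ columns of $(DT)^{-1}$ with $W_I(z_0)\ne0$. Since $\partial_W\tilde s=0$, equation (9) gives
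$$
L_j+\partial_WL_j=(\tilde\Gamma_j+\partial_W\tilde\Gamma_j)\,D\tilde b_j(\tilde s)R .
$$
By (5), the diagonal system has $E_j\equiv0$ for every $j$. By Step 1, we can choose $R$ so that more than $5r$ strengths are positive. This contradicts Lemma 3.

Hence at each point either $P=0$ or $P_\perp=0$. They cannot both vanish, because $DT$ is invertible. Since $\Omega_e$ is connected, either the environment is swapped or $P_\perp\equiv0$.

In the second case, $P$ is invertible and $\partial\tilde s/\partial h=0$. The sections of $\Omega_e$ are connected, so $\tilde s=\psi_e(s)$ for a surjective local diffeomorphism $\psi_e:\mathcal S\to\tilde{\mathcal S}$.

**Step 3. Alignment across environments.** Let $e,e'$ be unswapped, possibly equal. Suppose $\psi_e(s_0)=\psi_{e'}(s_0')$ with $s_0\ne s_0'$. Define $\phi=\psi_{e'}^{-1}\circ\psi_e$ locally, choose any $h_0,h_0'$ in the two sections, and take $W=0$.

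By (5) and (9), this type II system has $E_j\equiv0$ for all $j$. Step 1 again gives more than $5r$ positive strengths, contradicting Lemma 3.

Thus $\psi_e(s_0)=\psi_{e'}(s_0')$ forces $s_0=s_0'$. Taking $e=e'$ shows that each $\psi_e$ is bijective. The general case then gives $\psi_e=\psi_{e'}$. ∎

### A.4 Proof of Theorem 2

Suppose $e$ is swapped. Then $P=0$, so $Q$ has rank $p$ and $q_e\ge p$. This settles case 1.

In case 2, fix $t\in\tilde{\mathcal S}$. In each environment $e'$, choose $z_{e'}$ with $\tilde s^{(e')}(z_{e'})=t$. Then
$$
Dm^{(e')}(z_{e'})\,\Xi^{(e')}=\tilde\Gamma^{(e')}D\tilde b(t).
$$
The $p$-dimensional space $\operatorname{col}\{\tilde\Gamma^{(e)}D\tilde b(t)\}$ lies in $\operatorname{col}\partial_hm^{(e)}(z_e)$, because $P=0$. It also lies in $\tilde\Gamma^{(e)}(\tilde\Gamma^{(e')})^{-1}\operatorname{col}Dm^{(e')}(z_{e'})$ for every $e'$. This contradicts Assumption 1.

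In case 3, choose $e'\ne e$ and points $(t_0,\tilde h)\in\tilde\Omega_e$ and $(t_0,\tilde h')\in\tilde\Omega_{e'}$. For $t$ near $t_0$ we have $T_e^{-1}(t,\tilde h)=(s_0,\gamma(t))$, where $s_0$ is constant and $\gamma$ is an immersion. Put $\zeta(t)=T_{e'}^{-1}(t,\tilde h')$. Eliminating $\tilde b(t)$ gives
$$
a^{(e)}(\gamma(t))+\bar g^{(e)}\big(b(s_0),\gamma(t)\big)=H\big(m^{(e')}(\zeta(t))\big), \tag{11}
$$
where, locally,
$$
H=K_e^{-1}\circ\tilde g^{(e)}(\cdot,\tilde h)\circ\tilde g^{(e')}(\cdot,\tilde h')^{-1}\circ K_{e'} .
$$

Condition on $a^{(e')}$, so that $m^{(e')}$ is fixed, and fix the network graphs. The $N$-jet of (11) at $t_0$ consists of $kd\,\nu_N$ equations. Since $\gamma$ is an immersion, their derivative in $\mathsf J^Na^{(e)}(\gamma(t_0))$ is surjective.

The parameters are $s_0$, the jets of $\gamma$ and $\zeta$, and $O(N^{p-1})$ numbers that determine the jet of $H$, as in Lemma 2. Their total is at most $2r\nu_N+O(N^{p-1})$. Condition 1(c) implies $d>5r$, so for large $N$ Lemma 1 shows that (11) almost surely has no solution. A countable union over the graphs completes the proof. ∎

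## Appendix B. Proofs for Section 4

Here $K$ and $K'$ are identities. Let $\nu_N'\le C_rN^{p-1}$ bound the number of coordinates of $\theta_j$ in Lemma 2. Since $\nu_N\ge N^p/p!$, we can fix $N\le C_r/\eta$ such that
$$
\eta\,\nu_N\ge\nu_N'+1 .
$$
Put $\alpha_0=\lceil(N+2+2r)/\eta\rceil$. Then $\alpha\ge\alpha_0$ implies $\alpha\ge4N+4$ and $r/\alpha\le1/12$. Lemma 2 uses only finitely many derivatives and remains valid at this smoothness.

### B.1 A quantitative form of Lemma 3

**Lemma 4.** *Assume Condition 3, and fix $M_1,\kappa,\iota>0$. There is $\delta_*>0$ such that, for all large $d$, the following holds with probability at least $1-Ce^{-d}$.*

*Consider any slice system with $s_0,s_0'\in[-1,1]^p$, $|\omega|\le M_1$ and $\max_j|\theta_j|\le M_1$. In type II, assume also $|s_0-s_0'|\ge\iota$. Then, for every $0<\delta\le\delta_*$, fewer than $\kappa d$ indices satisfy*
$$
|\mathsf J^NE_j(s_0)|\le\delta\quad\text{and}\quad\tau_j\ge\delta^{1-\eta}. \tag{12}
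$$
*For type I, $\delta_*$ does not depend on $\iota$.*

*Proof.* Fix the type and the dimensions, for which there are boundedly many choices. Round $\delta$ up to a power of two, and round $s_0,s_0',\omega,\theta_j$ to grids of mesh $\delta$. By Lemma 2(a) and (F1), the quantities in (12) are Lipschitz in these variables. For small $\delta_*$, (12) therefore implies
$$
|\mathsf J^NE_j|\le C\delta,\qquad\tau_j\ge\delta^{1-\eta}/4 \tag{13}
$$
at the grid values. In type II the rounded base points are at least $\iota/2$ apart.

Fix the grid values. The vector $x_j$ lies in a bounded box and has a bounded density, obtained by integrating out the other coordinates in Condition 3. In type I we use any second point at distance at least one, so this bound does not involve $\iota$.

We bound the volume of the set (13) by integrating out the displayed parts of $x_j$ in Lemma 2(b), from the highest degree down. The strength $\tau_j$ does not depend on these parts. At each stage, an affine image of the current part is confined to a ball of radius $C\delta$. The linear part of this map is surjective, with least singular value at least $c\delta^{1-\eta}$, by (F1) and the observation after Lemma 2.

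There are $k\nu_N$ scalar constraints in all, so (13) has probability at most $C\delta^{\eta k\nu_N}$. A union bound over the grid for $\theta_j$ shows that (13) holds for some $\theta_j$ with probability at most $C\delta^{\eta\nu_N-\nu_N'}\le C\delta$.

For fixed $(s_0,s_0',\omega)$, these events are independent across $j$. There are at most $C\delta^{-C'}$ grid values of $(s_0,s_0',\omega)$, where $C'$ does not depend on $d$. The probability that some grid value admits $\kappa d$ such indices is therefore at most
$$
C\delta^{-C'}\,2^d\,(C\delta)^{\kappa d}.
$$
If $\kappa d\ge2C'$ and $\delta_*$ is small enough, the sum over dyadic $\delta\le2\delta_*$ is at most $e^{-d}$. ∎

### B.2 Two standard estimates

**Lemma 5 (Least squares).** *Let $Y=\vartheta+\rho+U\in\mathbb R^{\mathsf n}$, where $\vartheta\in\Theta$ and $\rho$ are fixed and $U$ is sub-Gaussian as in Condition 2. Suppose $\Theta$ is covered by $e^{\mathsf H}$ balls of radius $\delta\sqrt{\mathsf n}$, with $\delta\le1$. For $t\ge1$, with probability at least $1-2e^{-t}$, every $\hat\vartheta\in\Theta$ with $|Y-\hat\vartheta|^2\le|Y-\vartheta|^2+1$ satisfies*
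$$
|\hat\vartheta-\vartheta|^2\le C\big(|\rho|^2+\delta\mathsf n+\mathsf H+t\big).
$$

*Proof.* Put $v=\hat\vartheta-\vartheta$, so that $|v|^2\le2\langle v,\rho+U\rangle+1$. With the stated probability, $|U|\le C\sqrt{\mathsf n+t}$, and $\langle v_0,U\rangle\le C|v_0|\sqrt{\mathsf H+t}$ whenever $\vartheta+v_0$ is the center of a ball. Hence
$$
|v|^2\le2|v||\rho|+C(|v|+\delta\sqrt{\mathsf n})\sqrt{\mathsf H+t}+C\delta(\mathsf n+t)+1,
$$
which gives the claim. ∎

The next lemma is a sampling inequality of the kind studied by Narcowich, Ward and Wendland (2005).

**Lemma 6.** *Let $f$ map $[-1,1]^a$ to a Euclidean space, with derivatives of order $\beta$ bounded in norm by $A$. Suppose every point is within $\delta\le c(a,\beta)$ of a point where $|f|\le\varrho$. Then the derivatives of order $t<\beta$ are bounded in norm by $C(a,\beta)\,\delta^{-t}(\varrho+A\delta^\beta)$.*

*Proof.* By pairing with unit vectors, we may assume that $f$ is scalar. On a subcube of side $C_0\delta$, let $\pi$ be a Taylor polynomial of degree $\beta-1$. Its derivatives of order $t$ are within $CA\delta^{\beta-t}$ of those of $f$.

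Markov's inequality for polynomials gives $|\nabla\pi|\le C'\sup|\pi|/(C_0\delta)$. Each point of the subcube is within $C''\delta$ of a point of the subcube where $|f|\le\varrho$. Neither $C'$ nor $C''$ depends on $C_0$. For large $C_0$, it follows that $\sup|\pi|\le2(\varrho+CA\delta^\beta)$. Apply Markov's inequality $t$ more times. ∎

### B.3 Proof of Theorem 3

Define
$$
\varepsilon_0=\mu^{-(1-r/\alpha)/2},\qquad\varepsilon_1=\varepsilon_0^{\,1-(N+2+r)/\alpha},\qquad\varepsilon_2=\varepsilon_1^{1-\eta}.
$$
The choice of $\alpha_0$ gives $\varepsilon_2\le\mu^{-1/2+\eta}$. Below, $o(1)$ refers to $\mu\to\infty$, uniformly over the admissible models. The *unit cube* is $[-1,1]^{r_e}$.

We work on the event of Lemma 4. Its constants $M_1$ and $\kappa$ will depend only on $(\alpha,M,r,N)$, and $\iota$ is chosen in Step 5.

**Step 1. Fitting error.** Functions of at most $r$ variables that satisfy (F1) have sup-norm entropy at most $C\delta^{-r/\alpha}$ (Kolmogorov and Tikhomirov, 1959). The fitted values in (3) therefore have entropy at most $C\{d\delta^{-r/\alpha}+n\log(1/\delta)\}$.

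Chernoff bounds give two further facts, each failing with probability at most $Ce^{-c\sqrt\mu}$. First, the true factors satisfy the coverage constraint. Second, in a partition of the unit cube into cells of side comparable to $\varepsilon_0^{1/\alpha}$, each cell contains at least $cn\varepsilon_0^{r/\alpha}$ of the $F_i^{(e)}$.

Apply Lemma 5, conditionally on the factors, with $\delta=1/\mu$ and $t=\mu$. With total probability at least $1-\mu^{-10}$, both facts hold and
$$
\frac1n\sum_{i=1}^n\big\|\hat m^{(e)}(\hat z_i^{(e)})-m^{(e)}(F_i^{(e)})\big\|_d^2\le C\varepsilon_0^2\qquad\text{for all }e. \tag{14}
$$
In particular, each cell contains a sample point whose error in (14) has norm at most $C\varepsilon_0^{1-r/(2\alpha)}$.

**Step 2. Approximate change of coordinates.** Suppress $e$. For $z$ in the unit cube, let $T(z)=(\hat s(z),\hat h(z))$ minimize $\|\hat m(\cdot)-m(z)\|_d^2$ over $[-2,2]^{r_e}$.

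By Step 1, some point of the unit cube gives the value $o(1)$. By (F2), all minimizers lie in a ball of radius $o(1)$ about that point. On this ball, the Hessian is at least $(2M^{-2}-o(1))I$. So the minimizer is unique and interior.

The normal equation is an average over $j$ of functions bounded in $C^{\alpha-1}$. By the implicit function theorem, $T$ is $C^{\alpha-1}$ near the unit cube, with norm at most $C$.

Let $\rho=m-\hat m\circ T$. At a sample point, $\|\rho\|_d$ is at most the corresponding error in (14). Apply Lemma 6 to $\rho/\sqrt d$, with $\beta=\alpha-1$ and $\delta\asymp\varepsilon_0^{1/\alpha}$. This gives
$$
\frac1d\sum_j|\mathsf J^{N+2}\rho_j(z)|^2\le C\varepsilon_1^2\qquad\text{on the unit cube}. \tag{15}
$$
By (F2) and (15), the singular values of $DT$ lie in $[1/(2M^2),2M^2]$.

Each coverage cube contains $(\hat z_i)_I$ for some $i$ whose error in (14) is at most $C\varepsilon_0\mu^{1/4}=o(1)$. For this $i$, (F2) gives $|T(F_i)-\hat z_i|=o(1)$. Consequently,
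$$
\hat s\big([-1,1]^{r_e}\big)\text{ is within Hausdorff distance }o(1)\text{ of }[-1,1]^p. \tag{16}
$$

Use the notation (8), and take $V=\Xi R$ and $V'=\Xi'R$. In place of (9) we have
$$
L_j=\hat\Gamma_j\,D\hat b_j(\hat s)R+D\rho_j\,V. \tag{17}
$$

*Claim.* For any base points $z_0,z_0'$ in the unit cubes, there are a matrix $R$ selecting $k+1$ coordinates and a set $\mathcal I$ of at least $\kappa d$ indices such that, for $j\in\mathcal I$,
$$
|\mathsf J^{N+2}\rho_j(z_0)|+|\mathsf J^{N+2}\rho_j'(z_0')|\le C\varepsilon_1,\qquad|y_j|\ge c\,\|P(z_0)\|. \tag{18}
$$

To prove this, let $\xi$ be a unit vector along a longest row of $P(z_0)$. By (F3) and the Cauchy–Binet formula, some selection matrix $R$ satisfies
$$
\frac1d\sum_j\det\{\hat B_j(\hat s'(z_0'),\xi)R\}^2\ge c.
$$
The determinants are bounded, so at least $2\kappa d$ of them exceed a positive constant in absolute value, for some fixed $\kappa>0$. By (15), the first inequality in (18) fails for at most $\kappa d$ indices when $C$ is large. For the remaining indices, formula (10) holds with hats, up to an error $O(\varepsilon_1\|P(z_0)\|)$. This proves the claim.

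All slice systems below have bounded $\omega$ and $\theta_j$, by (F1) and the bounds on $T$. This fixes $M_1$.

**Step 3. Separation within one environment.** If $q_e=0$, the conclusion of this step is immediate. Otherwise fix $z_0$, and let $W$ be the column among the last $q_e$ of $(DT)^{-1}$ that maximizes $|W_I(z_0)|$.

Consider the diagonal system. Without the residual term in (17), $E_j$ would vanish identically, as in Appendix A.3. Hence for $j\in\mathcal I$,
$$
|\mathsf J^NE_j(s_0)|\le C\varepsilon_1,\qquad\tau_j\ge c\,\|P(z_0)\|\,\|P_\perp(z_0)\|.
$$
Lemma 4 with $\delta=C\varepsilon_1$ gives $\|P\|\,\|P_\perp\|\le C\varepsilon_2$ on the unit cube. Also $\|P\|+\|P_\perp\|\ge c$. By connectedness, either $\|P\|\le C\varepsilon_2$ everywhere or $\|P_\perp\|\le C\varepsilon_2$ everywhere.

Suppose the first alternative holds. Then $Q$ has $p$ singular values of at least $1/(3M^2)$, so $q_e\ge p$. Let $e'$ be the partner in Condition 4. By (16), choose $z,z'$ with $\hat s(z)=o(1)$ and $\hat s'(z')=o(1)$. In the norm $\|\cdot\|_d$, (15) gives
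$$
\partial_hm(z)\,Q=\hat\Gamma\,D\hat b(0)+o(1)=\hat\Gamma(\hat\Gamma')^{-1}Dm'(z')\,\Xi'+o(1).
$$
Multiply on the right by $(Q^\top Q)^{-1/2}$. Since $\|\hat\Gamma(\hat\Gamma')^{-1}\|\le M^2$ and $\|\Xi'(Q^\top Q)^{-1/2}\|\le6M^4$, this contradicts Condition 4.

So $\|P_\perp\|\le C\varepsilon_2$. The first block row of $(DT)^{-1}DT=I$ reads
$$
P\,\partial_s\hat s=I-P_\perp\partial_s\hat h,\qquad P\,\partial_h\hat s=-P_\perp\partial_h\hat h .
$$
Thus $P$ and $\partial_s\hat s$ have bounded inverses, and $\|\partial_h\hat s\|\le C\varepsilon_2$. Putting $\psi_e(s)=\hat s^{(e)}(s,0)$, we obtain
$$
|\hat s^{(e)}(s,h)-\psi_e(s)|\le C\varepsilon_2. \tag{19}
$$

**Step 4. Coarse alignment.** We show that there is $c_\iota>0$ such that, for large $\mu$ and all $e,e'$,
$$
|s_0-s_0'|\ge\iota\quad\Longrightarrow\quad|\psi_e(s_0)-\psi_{e'}(s_0')|\ge c_\iota. \tag{20}
$$
Let $v=\psi_{e'}(s_0')-\psi_e(s_0)$. Define $\phi$ near $s_0$ by $\psi_{e'}(\phi(s))=\psi_e(s)+v$ and $\phi(s_0)=s_0'$. Take $h_0=0$, $h_0'=0$ and $W=0$.

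By (5), (17) and (18), this type II system satisfies $|\mathsf J^NE_j(s_0)|\le C(\varepsilon_1+|v|)$ and $\tau_j\ge c$ for $j\in\mathcal I$. Lemma 4 rules this out when $\varepsilon_1+|v|$ is below a positive constant depending on $\iota$. This proves (20).

By (16) and (19), for every $s$ there is $s'$ with $|\psi_e(s)-\psi_{e'}(s')|=o(1)$. Then (20) gives $|s-s'|<\iota$. Therefore
$$
\Delta:=\max_{[-1,1]^p}|\psi_{e'}-\psi_e|\le C\iota. \tag{21}
$$

**Step 5. Fine alignment.** Assume $\Delta>0$, and let the maximum in (21) be attained at $s_0$. Lemma 6 with $\delta\asymp\Delta^{1/(\alpha-1)}$ gives
$$
\|\psi_{e'}-\psi_e\|_{C^N}\le C\Delta^{1-N/(\alpha-1)}\le C\Delta^{3/4}.
$$
Consider the type I system for $(e,e')$ with $h_0=0$, $h_0'=0$ and
$$
W=(w,0),\qquad w=(D\psi_e)^{-1}(\psi_{e'}-\psi_e).
$$
Put $\beta_j=D\hat b_j(\psi_e)R$ and $\beta_j'=D\hat b_j(\psi_{e'})R$. In the next two displays, $O(\cdot)$ bounds the $N$-jet at $s_0$. Taylor's formula, whose integral remainder is quadratic in $\psi_{e'}-\psi_e$, gives
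$$
\beta_j'=\beta_j+\partial_w\beta_j+O(\Delta^{3/2}).
$$
The product $\partial_w\hat\Gamma_j\,\partial_w\beta_j$ is also $O(\Delta^{3/2})$. So for $j\in\mathcal I$, (17) yields
$$
L_j+\partial_WL_j=(\hat\Gamma_j+\partial_w\hat\Gamma_j)\beta_j'+O(\varepsilon_1+\Delta^{3/2}),\qquad L_j'=\hat\Gamma_j'\beta_j'+O(\varepsilon_1).
$$
By (5), $|\mathsf J^NE_j(s_0)|\le C(\varepsilon_1+\Delta^{3/2})$. Also $\tau_j\ge c\Delta$.

None of the constants in this step, including the type I threshold $\delta_*$, depends on $\iota$. For small $\iota$, (21) therefore lets us apply Lemma 4. Since $\eta\le1/6$, it gives
$$
\Delta\le C(\varepsilon_1+\Delta^{3/2})^{1-\eta}\le C\varepsilon_2+C\Delta^{5/4}.
$$
Choose $\iota$ so small that (21) makes the last term at most $\Delta/2$. Then $\Delta\le C\varepsilon_2$.

Let $\psi=\psi_e$ for any one environment. Its derivative has a bounded inverse, and its second derivative is bounded. We also take $\iota$ small enough that this makes $\psi$ bi-Lipschitz on pairs at distance at most $\iota$. The other pairs are covered by (20) with $e=e'$. So $\psi$ is bi-Lipschitz on $[-1,1]^p$, and by (19),
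$$
|\hat s^{(e)}(s,h)-\psi(s)|\le C\varepsilon_2\qquad\text{for all }e,s,h. \tag{22}
$$

**Step 6. A new observation.** Write $X=\hat m(T(F))+\rho(F)+U$. Condition on $F$, and apply Lemma 5 with $\Theta=\hat m([-2,2]^{r_e})$, $\delta=1/d$ and $\mathsf H\le C\log d$. Integrating the tail and using (F2) and (15) gives
$$
\mathbb E\big|\hat F_I^{(e)}(X)-\hat s^{(e)}(F)\big|^2\le C\Big(\varepsilon_1^2+\frac{\log d}{d}\Big).
$$
Together with (22), this proves (4). ∎

### B.4 Proof of Proposition 1

Let $z$ lie in the half of the unit cube where $z_1\le0$. Obtain $z'$ by increasing $z_1$ by $d^{-1/2}$. By (F2), $|m(z)-m(z')|\le M$, so the two conditional laws of $X$ have overlap at least $c(M)>0$. The two targets differ by at least $d^{-1/2}/C$. Hence the two conditional risks sum to at least $c/d$. Integrate over $z$ and use the lower bound on the density. ∎

## References

- Blaschke, W. and Bol, G. (1938). *Geometrie der Gewebe*. Springer.
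- Brady, J., von Kügelgen, J., Lachapelle, S., Buchholz, S., Kipf, T. and Brendel, W. (2025). Interaction asymmetry: a general principle for learning composable abstractions. *ICLR*. arXiv:2411.07784.
- Bulinskaya, E. V. (1961). On the mean number of crossings of a level by a stationary Gaussian process. *Theory Probab. Appl.* 6.
- De Vito, R., Bellio, R., Trippa, L. and Parmigiani, G. (2019). Multi-study factor analysis. *Biometrics* 75.
- Gu, Y., Liao, K. and Cai, T. (2026). Unveiling invariant and transferable latent factors across heterogeneous environments via ATLAS. arXiv:2607.18209.
- Hilbert, D. (1902). Mathematical problems. *Bull. Amer. Math. Soc.* 8.
- Hunt, B. R. and Kaloshin, V. Y. (1999). Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces. *Nonlinearity* 12.
- Hunt, B. R., Sauer, T. and Yorke, J. A. (1992). Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces. *Bull. Amer. Math. Soc.* 27.
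- Hyvärinen, A. and Pajunen, P. (1999). Nonlinear independent component analysis: existence and uniqueness results. *Neural Networks* 12.
- Khemakhem, I., Kingma, D., Monti, R. and Hyvärinen, A. (2020). Variational autoencoders and nonlinear ICA: a unifying framework. *AISTATS*.
- Kolmogorov, A. N. and Tikhomirov, V. M. (1959). ε-entropy and ε-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14.
- Kong, L. et al. (2022). Partial disentanglement for domain adaptation. *ICML*.
- Lachapelle, S., Mahajan, D., Mitliagkas, I. and Lacoste-Julien, S. (2023). Additive decoders for latent variables identification and Cartesian-product extrapolation. *NeurIPS*. arXiv:2307.02598.
- Leontief, W. (1947). Introduction to a theory of the internal structure of functional relationships. *Econometrica* 15.
- Lock, E. F., Hoadley, K. A., Marron, J. S. and Nobel, A. B. (2013). Joint and individual variation explained (JIVE) for integrated analysis of multiple data types. *Ann. Appl. Stat.* 7.
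- Matthes, S., Han, Z. and Shen, H. (2026). Mechanistic independence: a principle for identifiable disentangled representations. *ICLR*. arXiv:2509.22196.
- Moran, G. E. and Krishnan, A. (2026). Nonlinear multi-study sparse factor analysis. arXiv:2601.18128.
- Narcowich, F. J., Ward, J. D. and Wendland, H. (2005). Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. *Math. Comp.* 74.
- Shrestha, S. and Fu, X. (2025). Content-style learning from unaligned domains: identifiability under unknown latent dimensions. *ICLR*.
- Song, X., Yang, Y. and Ma, C. (2026). Bias-corrected subspace intersection: minimax-optimal shared subspace estimation in multi-view data. arXiv:2609.05617.
- Taleb, A. and Jutten, C. (1999). Source separation in post-nonlinear mixtures. *IEEE Trans. Signal Process.* 47.
- Timilsina, S., Nguyen, H.-S., Shrestha, S. and Fu, X. (2026). Content-style identification via differential independence. arXiv:2605.17827.
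- Yang, Y. and Ma, C. (2025). Estimating shared subspace with AJIVE: the power and limitation of multiple data matrices. arXiv:2501.09336.
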